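\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of wave observability under the time-dependent geometric control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Rousseau, Lebeau, Terpolilli and Tr\'elat proved that the wave equation on a compact Riemannian manifold, with Dirichlet or Neumann conditions if there is a boundary, is observable from any open space-time region met by all generalized rays. We give a proof that quotes no theorem on the propagation of singularities or of defect measures.

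One multiplier identity, the same for both boundary conditions, shows that a semiclassical measure charges the boundary only where rays may glide. A change of variables turns the billiard into a continuous vector field on a Euclidean space, where mollification produces a ray. Low frequencies are added by averaging in time. No assumption on contacts of infinite order is needed.

\medskip
\noindent\textbf{Keywords:} wave equation, observability, geometric control condition, semiclassical measure.

\noindent\textbf{AMS classification:} 35L05, 93B07, 93C20.
\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction and main result}

\subsection{Framework}

That a wave can be observed from a region met by every ray of geometrical optics was shown by J.~Rauch and M.~Taylor \cite{RT} on closed manifolds, and by C.~Bardos, G.~Lebeau and J.~Rauch \cite{BLR} in the presence of a boundary. J.~Le Rousseau, G.~Lebeau, P.~Terpolilli and E.~Tr\'elat \cite{LLTT} extended this to regions that vary with time. Their theorem is the subject of this article.

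The difficulty in these results lies at the boundary. The argument of \cite{BLR} rests on the propagation of singularities of R.~Melrose and J.~Sj\"ostrand \cite{MS}. Later proofs use the propagation of defect measures \cite{GL,Lebeau,Burq,BG,BL}. The proof in \cite{LLTT} quotes both theories. Invariance of the measure gives an estimate with a compact remainder; for Neumann conditions, the changes to be made in \cite{Lebeau} are indicated in a footnote. The Melrose--Sj\"ostrand theorem is then used to rule out invisible solutions.

The work closest to ours is that of N.~Burq, B.~Dehman and J.~Le Rousseau \cite{BDL1,BDL2}, on Dirichlet conditions, fixed regions and $C^1$ metrics. They derive a transport equation whose source is a second measure, attached to the normal derivative, and then construct rays in the support of its solution. For a continuous vector field without boundary, integral curves are supplied at once by L.~Ambrosio's superposition principle \cite[Theorem~8.2.1]{AGS}. It is reported in \cite{BDL2} that the smoothing behind that principle could not be extended to a boundary.

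For smooth metrics, we show that no such extension is needed. The proof has three parts.
\begin{enumerate}
\item Two averages in time reduce the theorem to waves whose frequencies lie in a narrow band around a large number $1/h$.
\item Let $y$ be the distance to the boundary. The multiplier $\tanh(y/\eps)\pa_y$, used with $\eps$ fixed and then with $\eps\sim h^{2/3}$, shows that the limit measure of such waves has no mass at elliptic, hyperbolic or strictly diffractive boundary points.
\item In suitable variables, that measure solves a continuity equation on $\R^N$ with a continuous field, no boundary and no source. It is therefore an average of integral curves. Some integral curves are not rays: they stick to the boundary where a ray would leave it. By the second part, almost none do so.
\end{enumerate}

\subsection{Setting}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $d\geq1$. Let $\Omega\subset M$ be open and connected, with compact closure and with smooth, possibly empty, boundary. We consider
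\begin{equation}\label{wave}
\pa_t^2u-\triangle_gu=0\ \text{ in }\R\times\Omega,\qquad (u,\pa_tu)_{|t=0}=(u^0,u^1),
\end{equation}
with the homogeneous Dirichlet or Neumann condition if $\pa\Omega\neq\emptyset$. Let $X$ be $L^2(\Omega)$ in the Dirichlet case, and its subspace of functions of mean zero in the other cases. The corresponding realization $A$ of $-\triangle_g$ on $X$ is selfadjoint and positive, with compact resolvent. The energy space is $D(A^{1/2})\times X$.

\subsection{Observability}

Let $Q$ be an open subset of $\R\times\Ob$. Equation \eqref{wave} is \emph{observable on $Q$ in time $T$} if, for some $C>0$ and all data in the energy space,
\begin{equation}\label{obs}
\|A^{1/2}u^0\|_{L^2}^2+\|u^1\|_{L^2}^2\leq C\iint_{Q\cap((0,T)\times\Omega)}|\pa_tu|^2\,dx_g\,dt .
\end{equation}

\subsubsection{Generalized bicharacteristics}

Let $S=\{(x,\xi)\in T^*M\mid x\in\Ob,\ |\xi|=1\}$, and let $H$ be the Hamiltonian vector field of $|\xi|^2/2$. Near $\pa\Omega$ we use normal geodesic coordinates $(y,x')$, with $y>0$ in $\Omega$. We write $\eta$ for the variable dual to $y$, and $z=(x',\xi')\in T^*\pa\Omega$. Then $|\xi|^2=\eta^2+\ell(y,z)$. We set
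\[
q=1-\ell,\qquad F=\tfrac12\pa_yq,\qquad
Z=\tfrac12(\pa_{\xi'}\ell\cdot\pa_{x'}-\pa_{x'}\ell\cdot\pa_{\xi'}),
\]
so that
\begin{equation}\label{geom}
H=\eta\pa_y+F\pa_\eta+Z,\qquad Zq=0,\qquad \eta^2=q\ \text{ on }S.
\end{equation}
A point with $y=0$ is elliptic, glancing or hyperbolic according as $q<0$, $q=0$ or $q>0$. A glancing point is strictly diffractive if $F>0$.

\begin{definition}\label{defray}
A \emph{generalized bicharacteristic} is a differentiable map $\gamma=(x,\xi):\R\setminus B\to S$, where $B$ consists of isolated points, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $t\notin B$ and $x(t)\in\Omega$, then $\dot\gamma(t)=H(\gamma(t))$.
\item If $t\notin B$ and $x(t)\in\pa\Omega$, then $\eta=0$ and $(\dot y,\dot\eta,\dot z)=(0,\max(F,0),Z)$ at time $t$.
\item If $t_0\in B$, then $x(t)\in\Omega$ for $t\neq t_0$ near $t_0$, and $(y,\eta,z)\to(0,\pm\eta_0,z_0)$ as $t\to t_0^\pm$, for some $\eta_0>0$ and some $z_0$.
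\end{enumerate}
The curve $x(\cdot)$, extended to $\R$ by continuity, is called a \emph{ray}.
\end{definition}

This is the Melrose--Sj\"ostrand definition, as given in \cite{LLTT} and \cite[Section~24.3]{Hormander}, with $t$ as the parameter and the variable dual to $t$ normalized to $-1$. Glancing points of higher order need no separate clause: there $F=0$, and the free and gliding vector fields agree. As in those references, $B$ need not be closed.

\subsubsection{The time-dependent condition}

\begin{definition}[\cite{LLTT}]
The pair $(Q,T)$ satisfies the \emph{time-dependent geometric control condition} ($t$-GCC) if for every ray there is $t\in(0,T)$ with $(t,x(t))\in Q$. The infimum of such $T$ is denoted by $T_0(Q,\Omega)$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{main}
Let $Q$ be an open subset of $\R\times\Ob$. If $(Q,T)$ satisfies the $t$-GCC, in particular if $T>T_0(Q,\Omega)$, then the observability inequality \eqref{obs} holds.
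\end{theorem}

This is the main theorem of \cite{LLTT}. It is assumed there, in addition, that no generalized bicharacteristic has a contact of infinite order with the boundary. That assumption ensures uniqueness of rays, which we do not use.

\begin{remark}
Apart from textbook facts on Sobolev spaces, elliptic regularity and measures, the proof uses only the three results stated in Appendix~\ref{apptools}: the semiclassical calculus without boundary, the existence of semiclassical measures, and unique continuation for eigenfunctions. It involves no estimate or measure for boundary traces, no discussion of orders of contact, no continuity property of a generalized flow, and no space of invisible solutions. The Dirichlet and Neumann cases are never separated.
\end{remark}

\begin{remark}
Several ingredients are borrowed.
\begin{enumerate}
\item Reduction to frequency-localized waves is a standard strategy; see \cite{Burq,BDL0}. We carry it out with Fej\'er's kernel. The operator that removes low frequencies is due to A.~Haraux \cite{Haraux}.
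\item Testing the extension by zero against tangential operators goes back to \cite{GL}. The use of test functions that do not see reflections underlies the compressed cotangent bundle of \cite{MS}; see also \cite{Lebeau,Vasy,GSW}. The last estimate in Lemma~\ref{lemray} is of the kind used in \cite[Section~24.3]{Hormander}.
\item Our multiplier is of the type introduced by C.~Morawetz \cite{Morawetz}. The absence of mass at strictly diffractive points is a known feature of defect measures \cite{BG,BL}. For conditions other than Dirichlet's, these points have been treated with trace estimates based on Fourier integral operators and Airy functions, as in \cite[Appendix~B]{AHR}.
\item Lemma~\ref{lemsup} and its proof are Ambrosio's, in the easy case of a continuous field.
\end{enumerate}
Our contribution is the elementary proof of Lemma~\ref{lembord}, together with the observation that this lemma and the ordinary superposition principle replace the propagation theorems.
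\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

We replace $Q$ by $Q\cap((0,T)\times\Ob)$. For $\delta>0$ we introduce the open set
\[
Q_\delta=\{(t,x)\mid [t-\delta,t+\delta]\times\{x\}\subset Q\}.
\]
Every compact subset of $Q$ lies in $Q_\delta$ for small $\delta$.

Let $\Lambda$ be the set of real $\lambda$ such that $\lambda^2$ is an eigenvalue of $A$. By a \emph{wave} we mean a finite sum
\[
w(t)=\sum_{\lambda\in\Lambda}e^{-i\lambda t}w_\lambda,\qquad w_\lambda\in\ker(A-\lambda^2).
\]
Its \emph{frequencies} are the $\lambda$ with $w_\lambda\neq0$. We set $E(w)=\sum\|w_\lambda\|_{L^2}^2$, and note that $\|w(t)\|_{L^2}^2\leq2E(w)$.

By density, we may assume that $u^0$ and $u^1$ are finite sums of eigenfunctions. Then $w=\pa_tu$ is a wave, $w_\lambda$ is the projection of $\frac12(u^1-i\lambda u^0)$ on $\ker(A-\lambda^2)$, and the left-hand side of \eqref{obs} is $2E(w)$. We must therefore prove, for all waves,
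\begin{equation}\label{goal}
E(w)\leq C\|w\|_{L^2(Q)}^2 .
\end{equation}
The geometric condition enters through the following statement, proven in Section~\ref{secband}.

\begin{proposition}\label{band}
There is $\delta>0$ such that $\delta E(w)\leq\|w\|_{L^2(Q_{2\delta})}^2$ for every wave whose frequencies lie in an interval $[\sigma-\delta|\sigma|,\sigma+\delta|\sigma|]$ with $|\sigma|\geq1/\delta$.
\end{proposition}

\paragraph{High frequencies.}
Set $K=16T/(\pi\delta^2)$, and let $w^s$ be the part of $w$ with frequencies in $[s,s+K]$. The Fej\'er kernel $k(r)=2\sin^2(Kr/2)/(\pi Kr^2)$ has Fourier transform $(1-|\lambda|/K)_+$. Expanding the squares gives
\[
\frac1K\int_\R|w^s(t,x)|^2\,ds=\int_\R k(r)|w(t+r,x)|^2\,dr,
\qquad \frac1K\int_\R E(w^s)\,ds=E(w).
\]
Fix $L\geq(K+1)/\delta$ such that $(-L,L)$ meets $\Lambda$. If $w$ has no frequency in $(-L,L)$, Proposition~\ref{band} applies to each $w^s$, whence
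\[
\delta E(w)\leq\int_\R k(r)\|w(\cdot+r)\|_{L^2(Q_{2\delta})}^2\,dr
\leq\|w\|_{L^2(Q_\delta)}^2+\frac4{\pi K\delta}\,2TE(w).
\]
The last two terms come from $|r|\leq\delta$ and $|r|>\delta$ respectively. By the choice of $K$,
\begin{equation}\label{high}
\tfrac\delta2E(w)\leq\|w\|_{L^2(Q_\delta)}^2\qquad\text{if $w$ has no frequency in $(-L,L)$.}
\end{equation}

\paragraph{Low frequencies.}
Write $\Lambda\cap(-L,L)=\{\lambda_1,\dots,\lambda_p\}$, and split an arbitrary wave accordingly as $w=w_{\rm low}+w_{\rm high}$. With $\alpha=\delta/p$, set
\[
J=J_1\cdots J_p,\qquad J_jw(t)=w(t)-\frac1{2\alpha}\int_{-\alpha}^{\alpha}e^{i\lambda_jr}w(t+r)\,dr .
\]
The operator $J_j$ multiplies $w_\lambda$ by $1-\frac{\sin\alpha(\lambda-\lambda_j)}{\alpha(\lambda-\lambda_j)}$. This factor vanishes at $\lambda_j$ and has a positive lower bound on $\{|\lambda|\geq L\}$. Moreover, $J$ is a convolution in time with a measure supported in $[-\delta,\delta]$, of total variation at most $2^p$. Applying \eqref{high} to $Jw$, we get
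\[
E(w_{\rm high})\leq CE(Jw)\leq C'\|Jw\|_{L^2(Q_\delta)}^2\leq C''\|w\|_{L^2(Q)}^2 .
\]
By the triangle inequality, we then also have $\|w_{\rm low}\|_{L^2(Q)}\leq C\|w\|_{L^2(Q)}$.

The set $Q$ is nonempty by Proposition~\ref{band}, so it contains a nonempty open box $I\times\omega$. If $w_{\rm low}$ vanishes there, each $w_{\lambda_j}$ vanishes on $\omega$ by linear independence of exponentials, hence on $\Omega$ by unique continuation. Thus $\|\cdot\|_{L^2(Q)}$ is a norm on the finite-dimensional space of low-frequency waves, and $E(w_{\rm low})\leq C\|w_{\rm low}\|_{L^2(Q)}^2$. This proves \eqref{goal}.\qed

\subsection{Proof of Proposition \ref{band}}\label{secband}

We assume that the statement fails for $\delta=1/n$, for every $n\geq2$, and we construct a ray that avoids $Q$. If $\pa\Omega=\emptyset$, everything that concerns the boundary is to be omitted. We fix $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$.

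\subsubsection{The limit measure}

After complex conjugation if necessary, we have numbers $0<h_n\leq1/n$ and waves $w_n$, with frequencies satisfying $|h_n\lambda-1|\leq1/n$, such that $E(w_n)=1$ and $\|w_n\|_{L^2(Q_{2/n})}\to0$. We drop the index $n$. Uniformly in $t$, for $j=1,2$,
\begin{equation}\label{bounds}
\|w(t)\|_{L^2}=1,\qquad \|(ih\pa_t)^jw(t)-w(t)\|_{L^2}\to0,\qquad \|w(t)\|_{H^j}=O(h^{-j}).
\end{equation}
We extend $w$ by zero outside $\Omega$. Along a subsequence, there is a nonnegative measure $\mu$ on $\R\times T^*M$, carried by $\{x\in\Ob\}$, such that
\begin{equation}\label{measure}
\langle\Op(b)w,w\rangle\to\int b\,d\mu,\qquad b\in C_c^\infty(\R\times T^*M).
\end{equation}
Here $t$ is a parameter in $\Op(b)$. Unlabelled scalar products and norms are those of $L^2$ in space-time.

Extension by zero is bounded on $H^{1/4}$ \cite[Chapter~1, Theorem~11.4]{LM}. By \eqref{bounds} and interpolation, $w(t)$ is thus $O(h^{-1/4})$ in $H^{1/4}(M)$. In a chart, the part of $w(t)$ with spatial frequencies above $\rho/h$ is therefore $O(\rho^{-1/4})$ in $L^2$. Truncating at $\rho/h$ and letting $\rho\to\infty$, we see that \eqref{measure} also holds for smooth compactly supported functions $b(t,x)$, and for smooth compactly supported tangential symbols $b(t,y,z)$. In particular,
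\begin{equation}\label{marginal}
\text{the time marginal of $\mu$ is $dt$,}\qquad \mu(\{(t,x)\in Q\})=0 .
\end{equation}
All functions integrated below are independent of $\eta$ on $\{y=0\}$. We may thus replace $\mu_{|\{y=0\}}$ by its image under $\eta\mapsto0$, and we do so. Above $\Omega$, the measure $\mu$ is carried by $\{|\xi|=1\}$, because $(h^2A-1)w(t)\to0$ in $L^2$, uniformly in $t$.

We localize near the boundary with real symbols of the form
\begin{equation}\label{symbol}
b=b_0(t,z)\chi(y/\kappa),
\end{equation}
where $\kappa>0$ is small and $b_0$ is smooth, with compact support above a chart of $\pa\Omega$. We set $v=\Op(b)w=b(t,y,x',hD_{x'})(\psi w)$, where $\psi(x')$ is a cutoff in the chart, equal to $1$ near the support of $b_0$. Then $v$ is smooth and compactly supported in $\{y\geq0\}$. Since $\Op(b)$ acts in $x'$ only and is independent of $y$ near $0$, \emph{$v$ satisfies the same boundary condition as $w$}.

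Let $P=h^2(\pa_t^2-\triangle_g)$. In $\R\times\Omega$ we have $Pv=[P,\Op(b)]w$. The calculus in $x'$ and \eqref{bounds} give
\[
\frac i{2h}Pv=\Op(\pa_tb+Zb)w+\Op(\pa_yb)\,hD_yw+o(1)\quad\text{in }L^2 .
\]
The second term lives away from the boundary, where the $H^2$ bound in \eqref{bounds} allows the same truncation as above. Hence
\begin{equation}\label{comm}
\frac i{2h}\langle Pv,w\rangle\to\int(\pa_t+H)b\,d\mu,\qquad
\frac1{4h^2}\|Pv\|^2\to\int|(\pa_t+H)b|^2\,d\mu .
\end{equation}
The same limits hold for $b\in C_c^\infty(\R\times T^*\Omega)$, quantized so that $v=\Op(b)w$ has compact support in $\R\times\Omega$.

\subsubsection{The mass at the boundary}

\begin{lemma}\label{lembord}
At $\mu$-almost every point of $\{y=0\}$ we have $q=0$ and $F\leq0$. In particular, $\mu$ is carried by $\R\times S$.
\end{lemma}

\begin{proof}
Let $b$ be as in \eqref{symbol} and $v=\Op(b)w$. A prime on a function denotes $\pa_y$. In this proof we integrate with respect to $dt\,dx'\,dy$ on $\{y>0\}$. This divides $\mu$ by a smooth positive density and does not change its null sets. Set
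\[
P_0=-h^2\pa_y^2+R,\qquad R=h^2\pa_t^2-h^2\sum_{j,k<d}\pa_{x_j}g^{jk}\pa_{x_k},\qquad
\mathcal F=-\tfrac12[\pa_y,R].
\]
For each $y$, the operator $R$ is symmetric in $(t,x')$, and $\mathcal F$ is a differential operator in $x'$ with semiclassical principal symbol $F$. The difference $P-P_0$ is $h^2$ times a first-order operator. So \eqref{bounds} and \eqref{comm} give
\begin{equation}\label{P0}
\limsup h^{-1}\|P_0v\|\leq CN_b,\qquad N_b=\sup|b|+\|(\pa_t+H)b\|_{L^\infty(\mu)},
\end{equation}
with $C$ uniform for $b$ supported in a fixed compact set.

\medskip\noindent\emph{Step 1: two identities.}
Both boundary conditions give $v'\bar v=0$ at $y=0$. For a fixed smooth real function $\varphi(y)$, it follows that
\[
\langle P_0v,\varphi v\rangle=\int\varphi|hv'|^2+\langle Rv,\varphi v\rangle+O(h).
\]
Since $P_0v=O(h)$ and $Rv=-\Op(qb)w+o(1)$ in $L^2$, we obtain
\begin{equation}\label{normal}
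\int\varphi|hv'|^2\to\int\varphi\,q\,b^2\,d\mu .
\end{equation}

Now let $a(y)=\tanh(y/\eps)$. Then $a(0)=a''(0)=0$ and, for $y\geq0$,
\begin{equation}\label{tanh}
0\leq a\leq1,\qquad \eps a'=1-a^2,\qquad \eps^3a'''=(6a^2-2)(1-a^2)\leq6a .
\end{equation}
We integrate by parts in $y$. All boundary terms vanish, and we find
\begin{align*}
\re\langle-v'',2av'+a'v\rangle&=2\int a'|v'|^2-\frac12\int a'''|v|^2,\\
\re\langle Rv,2av'+a'v\rangle&=-\langle a[\pa_y,R]v,v\rangle=2\langle a\mathcal Fv,v\rangle .
\end{align*}
By the Cauchy--Schwarz inequality, for every $\eps>0$,
\begin{equation}\label{mult}
\Big|\,2\int a'|hv'|^2-\frac{h^2}2\int a'''|v|^2+2\langle a\mathcal Fv,v\rangle\Big|
\leq\frac{\|P_0v\|}h\Big(2\|hv'\|+\frac h\eps\|v\|\Big).
\end{equation}

\medskip\noindent\emph{Step 2: $q=0$.}
Fix $\eps$, multiply \eqref{mult} by $\eps$, and let $n\to\infty$. By \eqref{normal} with $\varphi=\eps a'$, we get $\int(1-a^2)qb^2\,d\mu=O(\eps)$. As $\eps\to0$, dominated convergence gives $\int_{\{y=0\}}qb_0^2\,d\mu=0$. Since $b_0$ is arbitrary, $q=0$ almost everywhere on $\{y=0\}$.

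\medskip\noindent\emph{Step 3: $F\leq0$.}
We first note that
\begin{equation}\label{poincare}
\|v\|^2\leq4\int a|v|^2+\eps^3\int a'|v'|^2 .
\end{equation}
Indeed, $\eps(a-a^2)'=(1-2a)(1-a^2)\geq1-3a$, so that
\[
\int(1-3a)|v|^2\leq-2\eps\re\int a(1-a)v'\bar v\leq\int a^2|v|^2+\eps^2\int(1-a)^2|v'|^2,
\]
and we have $a^2\leq a$ and $(1-a)^2\leq\eps a'$.

Let $F_0>0$. Let $\beta(t,z)$ be real and smooth, with compact support in the part of the chart where $|F(0,z)-F_0|<F_0/16$. We take
\[
b=\beta(t,z)\,\chi\big(q(0,z)/\kappa\big)\,\chi(y/\kappa),\qquad \eps=(3h^2/F_0)^{1/3}.
\]
By \eqref{tanh} and \eqref{poincare},
\begin{align*}
2\int a'|hv'|^2-\frac{h^2}2\int a'''|v|^2+2F_0\int a|v|^2
&\geq\frac{2F_0}3\,\eps^3\int a'|v'|^2+F_0\int a|v|^2\\
&\geq\frac{F_0}4\|v\|^2 .
\end{align*}
For small $\kappa$ we have $|F-F_0|\leq F_0/16$ on $\supp b$, so $\lim\|(\mathcal F-F_0)v\|\leq\frac{F_0}{16}\lim\|v\|$. We insert these two bounds in \eqref{mult} and let $n\to\infty$ with $\kappa$ fixed. Since $h/\eps\to0$, \eqref{P0} and \eqref{normal} yield
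\begin{equation}\label{diff}
\frac{F_0}8\int b^2\,d\mu\leq CN_b\Big(\int qb^2\,d\mu\Big)^{1/2}.
\end{equation}

Finally we let $\kappa\to0$. On $\supp b$ we have $q=O(\kappa)$. By Step~2,
\[
\int qb^2\,d\mu\leq C\kappa\,\mu\big(\{0<y<\kappa,\ (t,z)\in\supp\beta\}\big)=o(\kappa).
\]
Since $Zq=0$, we have $Z(q(0,z))=O(y)$, and thus $(\pa_t+Z)b=O(1)$. Since $\eta^2=q$ almost everywhere, $\eta\pa_yb=O(\kappa^{-1/2})$ almost everywhere. Hence $N_b=O(\kappa^{-1/2})$, and the right-hand side of \eqref{diff} tends to $0$. But $b=\beta$ almost everywhere on $\{y=0\}$, so $\int_{\{y=0\}}\beta^2\,d\mu=0$. As $F_0$ and $\beta$ are arbitrary, $\mu(\{y=0,\ F>0\})=0$.
\end{proof}

\subsubsection{A continuity equation without boundary}

\begin{lemma}\label{lemtransport}
Let $f(t,x,\xi)$ be smooth for $x\in\Ob$ and compactly supported in $t$. Assume that $f=f_0(t,z)+y^2f_1$ near the boundary, with $f_0$ and $f_1$ smooth. Then $\int(\pa_t+H)f\,d\mu=0$.
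\end{lemma}

\begin{proof}
In \eqref{comm}, $v$ and $w$ satisfy the same boundary condition, so Green's formula gives $\langle Pv,w\rangle=\langle v,Pw\rangle=0$. This proves the claim for interior symbols and for symbols of the form \eqref{symbol}. In general, write
\[
f=(1-\chi(y/\kappa))f+\chi(y/\kappa)f_0+\chi(y/\kappa)y^2f_1 .
\]
The first two terms reduce to these cases, by a partition of unity on $\pa\Omega$ and by cutoffs in $\xi$ or $\xi'$ equal to $1$ near $S$. The image of the third term under $\pa_t+H$ is $O(\kappa)$ on $\R\times S$. Let $\kappa\to0$.
\end{proof}

We now use such functions as coordinates. Choose smooth embeddings $\iota$ of $T^*M$ and $\iota_\pa$ of $T^*\pa\Omega$ into Euclidean spaces. Choose $\theta\in C^\infty(\Ob)$, positive in $\Omega$ and equal to $y^2$ near $\pa\Omega$. For a fixed small $\kappa$, set
\[
\Phi(x,\xi)=\big(\theta(x),\ \theta(x)\iota(x,\xi),\ \chi(y/\kappa)\iota_\pa(z)\big)\in\R^N .
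\]
Above $\Omega$, the map $\Phi$ is an embedding, since $\iota$ is the quotient of its first two blocks. At $y=0$ we have
\[
\Phi=(0,0,\iota_\pa(z)),\qquad H\Phi=(0,0,Z\iota_\pa(z)).
\]
Thus the only distinct points of $S$ that $\Phi$ identifies are the pairs $(y,\eta,z)=(0,\pm\eta_0,z_0)$, and $H\Phi$ takes the same value at both. As $S$ is compact, a continuous function on $S$ that is constant on the fibers of $\Phi$ is a continuous function of $\Phi$. Hence
\[
H\Phi=V\circ\Phi\quad\text{on }S,
\]
with $V$ continuous on $\Phi(S)$. We extend $V$ to a continuous, compactly supported vector field on $\R^N$.

Let $m$ be the image of $\mu$ under $\mathrm{id}\times\Phi$. For $\varphi\in C_c^\infty(\R^{1+N})$, Lemma~\ref{lemtransport} applies to $f=\varphi(t,\Phi)$. This means that
\begin{equation}\label{continuity}
\pa_tm+\Div(Vm)=0\quad\text{in }\R\times\R^N .
\end{equation}
By \eqref{marginal} and Lemma~\ref{lembord}, $\mu$ is carried by the $\sigma$-compact set
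\[
\mathcal G=\big\{(t,x,\xi)\in\R\times S\ \big|\ (t,x)\notin Q,\ \text{ and }q=0,\ F\leq0\text{ if }x\in\pa\Omega\big\}.
\]
So $m$ is carried by $(\mathrm{id}\times\Phi)(\mathcal G)$. The superposition principle, proven in Lemma~\ref{lemsup}, provides a $C^1$ curve $\Gamma:\R\to\R^N$ with $\dot\Gamma=V(\Gamma)$, such that $(t,\Gamma(t))$ lies in this set for almost every $t$.

By continuity, $\Gamma$ stays in $\Phi(S)$. We write $\Gamma(t)=\Phi(\gamma(t))$, where $\gamma(t)=(x(t),\xi(t))\in S$ is unique up to the sign of $\eta$ at the boundary. Then $x(\cdot)$ is continuous, and
\begin{equation}\label{ae}
(t,\gamma(t))\in\mathcal G\quad\text{for almost every }t .
\end{equation}
Since $Q$ is open, $(t,x(t))\notin Q$ for \emph{every} $t$.

\subsubsection{Identification of the ray}

\begin{lemma}\label{lemray}
The curve $\gamma$ is a generalized bicharacteristic, with $B$ the set of times at which $y=0$ and $q>0$.
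\end{lemma}

\begin{proof}
Where $x(t)\in\Omega$, we have $\dot\gamma=H(\gamma)$ because $\Phi$ is an embedding. It remains to study $\gamma$ near a time $t_0$ with $y(t_0)=0$.

The last block of the equation $\dot\Gamma=V(\Gamma)$ shows that $z$ is $C^1$ near $t_0$, with $\dot z=Z$. The function $y$ is continuous and nonnegative, and $|\dot y|=|\eta|\leq1$ where $y>0$. So $y$ is Lipschitz, and $\dot y=0$ almost everywhere on $\{y=0\}$. The values $q(t)$ and $F(t)$ of $q$ and $F$ at $(y(t),z(t))$ are therefore Lipschitz. By \eqref{geom},
\begin{equation}\label{ode}
\dot q=2F\dot y,\qquad |\dot y|\leq\sqrt q\qquad\text{almost everywhere.}
\end{equation}

\begin{description}[leftmargin=0pt]
\item[Case 1: $q(t_0)>0$ or $F(t_0)>0$.]
On some open interval $I\ni t_0$, the conditions $q=0$ and $F\leq0$ never hold together. By \eqref{ae}, $y>0$ almost everywhere in $I$. Moreover, $y$ has no positive local maximum in $I$, since at such a point $q=\dot y^2=0$ and $F=\ddot y\leq0$. Hence $t_0$ is the only zero of $y$ in $I$.

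If $q(t_0)>0$, then $\eta=\dot y$ has a constant sign on each side of $t_0$, near $t_0$. Since $y\geq0$, it tends to $\pm\sqrt{q(t_0)}$ as $t\to t_0^\pm$. This is property~(iii) of Definition~\ref{defray}, and $t_0$ is isolated in $B$. If $q(t_0)=0$, then $\gamma$ is continuous at $t_0$. It solves $\dot\gamma=H(\gamma)$ on both sides, hence also at $t_0$. This is property~(ii) with $F>0$.

\item[Case 2: $q(t_0)=0$ and $F(t_0)\leq0$.]
For $|t-t_0|\leq r$ with $r$ small, \eqref{ode} gives
\[
q(t)\leq q(t)-2F(t_0)y(t)=2\int_{t_0}^t\big(F(s)-F(t_0)\big)\dot y(s)\,ds
\leq Cr^2\max_{|s-t_0|\leq r}\sqrt{q(s)} .
\]
Taking the maximum over $t$, we obtain $|\eta|=\sqrt q\leq Cr^2$ for $|t-t_0|\leq r$. Thus $\eta=O(|t-t_0|^2)$ and $y=O(|t-t_0|^3)$. So $\gamma$ is differentiable at $t_0$, with $(\dot y,\dot\eta,\dot z)=(0,0,Z)$. This is property~(ii) with $F\leq0$.\qedhere
\end{description}
\end{proof}

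The ray $x(\cdot)$ never meets $Q$, which contradicts the $t$-GCC. This proves Proposition~\ref{band} and completes the proof of Theorem~\ref{main}.\qed

\appendix

\section{Standard results used in the proof}\label{apptools}

\begin{enumerate}
\item \emph{Semiclassical calculus} \cite[Chapters 4, 5 and 14]{Zworski}. On $\R^k$, or on a manifold without boundary, let $\Op(b)=b(x,hD)$. For smooth compactly supported symbols $b$ and $c$, we have $\limsup_{h\to0}\|\Op(b)\|\leq C\sup|b|$ and, up to $O(h)$ in the operator norm on $L^2$,
\begin{gather*}
\Op(b)^*=\Op(\bar b),\qquad \Op(b)\Op(c)=\Op(bc),\\
\tfrac ih[\Op(b),\Op(c)]=\Op(\{b,c\}).
\end{gather*}
One factor may be a semiclassical differential operator. A change of chart alters $\Op(b)$ by $O(h)$. The estimates are locally uniform in smooth parameters, which for us are $t$ and $y$.

\item \emph{Semiclassical measures} \cite[Theorem 5.2]{Zworski}. If $h_n\to0$ and $(w_n)$ is bounded in $L^\infty(\R;L^2(M))$, then \eqref{measure} holds along a subsequence for some nonnegative Radon measure $\mu$. The variable $t$, which is integrated, is only a parameter in the proof.

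\item \emph{Unique continuation} \cite{Aronszajn}. A solution of $(\triangle_g+\lambda^2)f=0$ in the connected open set $\Omega$ that vanishes on a nonempty open subset vanishes identically.
\end{enumerate}

\section{Superposition for a continuous vector field}

\begin{lemma}\label{lemsup}
Let $V$ be a continuous, compactly supported vector field on $\R^N$, and let $\mathcal K\subset\R^N$ be compact. Let $m$ be a nonnegative measure on $\R\times\mathcal K$, with time marginal $dt$, that solves \eqref{continuity}. If $m$ is carried by a Borel set $\mathcal E$, then there is an integral curve $\Gamma:\R\to\R^N$ of $V$ with $(t,\Gamma(t))\in\mathcal E$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $\rho_\eps$ be a Gaussian approximation of the identity on $\R^{1+N}$. Set $m_\eps=\rho_\eps*m>0$ and $V_\eps=(\rho_\eps*(Vm))/m_\eps$. Each $m_\eps(t,\cdot)$ is a probability density, $V_\eps$ is smooth with $|V_\eps|\leq\sup|V|$, and $\pa_tm_\eps+\Div(V_\eps m_\eps)=0$. By Liouville's formula, the flow of $V_\eps$ carries $m_\eps(0,\cdot)$ to $m_\eps(t,\cdot)$.

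Let $\Pi_\eps$ be the law on $C(\R;\R^N)$, with the topology of locally uniform convergence, of the trajectory whose initial point has density $m_\eps(0,\cdot)$. These densities are tight, and the trajectories are uniformly Lipschitz. By the Ascoli and Prokhorov theorems, $\Pi_\eps$ converges weakly to a probability measure $\Pi$ along a sequence $\eps\to0$. In the limit,
\begin{equation}\label{superpos}
\int\varphi\,dm=\iint\varphi(t,\Gamma(t))\,dt\,d\Pi(\Gamma)
\end{equation}
for $\varphi\in C_c(\R^{1+N})$, and hence for every nonnegative Borel function $\varphi$.

Let $\varpi$ be the modulus of continuity of $V$. For $s<t$,
\begin{align*}
\int\Big|\Gamma(t)-\Gamma(s)-\int_s^tV(\Gamma(r))\,dr\Big|\,d\Pi_\eps(\Gamma)
&\leq\int_s^t\!\!\int_{\R^N}|V_\eps-V|\,m_\eps\\
&\leq(t-s)\int\varpi(|\zeta|)\rho_\eps(\zeta)\,d\zeta\longrightarrow0 .
\end{align*}
The integrand on the left is a nonnegative continuous function of $\Gamma$, so it vanishes $\Pi$-almost everywhere. Taking $s$ and $t$ rational, we see that $\Pi$-almost every $\Gamma$ is an integral curve of $V$. It remains to apply \eqref{superpos} to the indicator function of the complement of $\mathcal E$.
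\end{proof}

\end{document}
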